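\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\gs}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\title[The secondary term in the cubic first moment]{A short proof of the secondary term in the first moment of cubic $L$-functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\equiv2\pmod 3$ be an odd prime power. Hong recently showed that the first moment of the primitive cubic $L$-functions of genus $g$ over $\F_q(T)$ has a secondary term of size $q^{5g/6}$, with error $O(q^{(23/28+\eps)g})$. We give a short proof, which also lowers the exponent to $17/22$. Each term of a M\"obius sieve is expanded in two ways, both expansions are bounded term by term, and the two bounds are combined by a geometric mean. The proof needs no cancellation in the M\"obius sum and no analytic continuation in several variables.
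\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime power $q\equiv2\pmod3$. For $m\ge1$ let
\[
S_m=\sum_\chi L(\tfrac12,\chi),
\]
where $\chi$ runs over the primitive cubic Dirichlet characters of $\F_q[T]$ with conductor of degree $2m$. These are the characters of genus $g=2m-2$.

For a monic prime $P\in\F_q[T]$ put $|P|=q^{\deg P}$ and
\[
\alpha_P=\begin{cases}0,&\deg P\text{ odd},\\ 2/|P|,&\deg P\text{ even},\end{cases}
\qquad \beta_P=\frac1{1+\alpha_P+|P|^{-2}},\qquad z_P=\frac{z^{\deg P}}{|P|^{5/6}}.
\]
Define
\[
C=(1-q^{-2})\prod_P\beta_P\Bigl(\alpha_P+\frac1{1-|P|^{-3/2}}\Bigr),\qquad
\cK(z)=\prod_P(1-z_P)\beta_P\Bigl(\alpha_P+\frac{1+z_P}{1-|P|z_P^3}\Bigr).
\]
For $|z|<q^{1/6}$ the factor of $\cK$ at $P$ is $1+O(|P|^{-2}+|z_P|/|P|+|z_P|^2+|P||z_P|^3)$. So the product converges absolutely and is holomorphic in that disc.

\begin{theorem}\label{main}
Let $\omega=e^{2\pi i/3}$. For every $\eps>0$,
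\[
S_m=Cq^{2m}+q^{5m/3}\sum_{j=0}^2c_j\omega^{-jm}+O_{q,\eps}\bigl(q^{(17/11+\eps)m}\bigr),
\]
where
\[
c_j=\frac{(1-q^{-2})(1+q^{1/3}\omega^j)\,\cK(\omega^{-j})}{3(1-q^{1/6}\omega^{-j})}.
\]
Moreover $c_0<0$ and $c_2=\overline{c_1}$. Hence $\sum_jc_j\omega^{-jm}$ is real and not identically zero.
\end{theorem}

In terms of the genus, the error is $O(q^{(17/22+\eps)g})$. In the notation of \cite{DFL,H} we have $1-q^{-2}=\zeta_q(3)^{-1}$ and, factor by factor,
\[
C=\frac{\zeta_q(3/2)}{\zeta_q(3)}\mathcal A_{\rm nK}(q^{-2},q^{-3/2}),\qquad \cK=\cK_{\rm nK}.
\]

\subsection*{Previous results}
The analogous moment over $\mathbb Q$ was evaluated by Baier and Young \cite{BY}. David, Florea and Lal\'in \cite{DFL} proved that $S_m=Cq^{2m}+O(q^{(7/8+\eps)g})$. They also found a term of size $q^{5g/6}$, which was smaller than their error term. Hong and Fang \cite{HF} reproved the exponent $7/8$ by the double Dirichlet series method of Gao and Zhao \cite{GZ}.

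The best previous result is due to Hong \cite[Theorem 1.1]{H}. It is Theorem~\ref{main} with the larger error $O(q^{(23/28+\eps)g})$. To our knowledge this is the only earlier proof of the secondary term; the same method is applied over $\mathbb Q$, under GRH, in \cite{H2}. That proof has four stages.
\begin{enumerate}
\item It finds cancellation in a M\"obius sum, using a bound for $1/L$ and a double contour integral.
\item It interpolates this with a bound for Gauss sums, by the three circles theorem.
\item It glues several tube domains in $\mathbb C^2$ and applies Bochner's tube theorem.
\item It identifies the residues with quantities computed in \cite{DFL,HF}.
\end{enumerate}

\subsection*{What is new}
We replace the first three stages by one counting argument, Proposition~\ref{key}, and we compute the constants directly.

As in the earlier papers, we detect primitivity by a sum $\sum_D\mu(D)$ after applying the functional equation. The new step is to \emph{apply the functional equation again, backwards, inside each term of this sieve}. Let $X=q^{2m}$, and let $Z$ be the length of the dual sum. Once the poles are removed, the term indexed by $D$ is bounded, up to a factor $X^\eps$, by both
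\[
XZ^{-1/2}|D|^{-2}\qquad\text{and}\qquad X^{1/6}Z^{4/3}|D|^{1/2}.
\]
The second bound is the usual one. The first is the new one: it saves in $Z$ and in $D$ at the same time, whereas in \cite{H} the saving in $Z$ is available only for the complete sum over $D$. A weighted geometric mean of the two bounds is $X^{17/22}|D|^{-29/22}$, and this is absolutely summable over $D$.

Treating the terms of a sieve one at a time is familiar from squarefree sieves for multiple Dirichlet series, as in \cite{DGH}. The factor $1-\sqrt q\,x$ in \eqref{xi} plays the role of the first difference in \cite{H}. We use no result of \cite{H} or \cite{HF}. Everything we quote is stated in Section~\ref{inputs}, and is also an input to \cite{H}. Section~\ref{twists} shows that the same proof gives the twisted formula of \cite{H}.

\section{Notation and quoted results}\label{inputs}

All polynomials denoted by capital letters are monic. The letters $B,D,E,M,N$ denote polynomials in $\F_q[T]$, and $P$ denotes a prime of $\F_q[T]$. The letters $F,G$ denote polynomials in $\F_{q^2}[T]$, and $\pi$ denotes a monic prime of $\F_{q^2}[T]$. In both rings we write $|F|=q^{\deg F}$. The M\"obius function $\mu$ is that of $\F_q[T]$. We write $[u^k]$ for the coefficient of $u^k$. Implied constants may depend on $q$ and $\eps$, and $\eps$ may change from line to line. Results in \cite{DFL} are numbered as in the arXiv version.

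\subsection*{Characters \cite[Section 2]{DFL}}
Let $\chi_F$ be the cubic residue symbol modulo $F$. Then $\chi_F(G)=\chi_G(F)$, and $\chi_D(N)=1$ if $(D,N)=1$. A prime $P$ of odd degree stays prime over $\F_{q^2}$, and one of even degree splits into two conjugate primes. Thus $\beta_P=\prod_{\pi\mid P}(1+|\pi|^{-2})^{-1}$.

Let $\cF$ be the set of squarefree $G$ with no nonconstant divisor in $\F_q[T]$, including $G=1$. The restrictions to $\F_q[T]$ of the $\chi_G$, for $G\in\cF$ of degree $m$, are exactly the characters in $S_m$, each occurring once. Every squarefree $F$ is uniquely $EG$, with $E$ squarefree, $G\in\cF$ and $(E,G)=1$.

\subsection*{Gauss sums \cite[Lemmas 2.12 and 4.4]{DFL}}
Let $p$ be the characteristic. For a Laurent series in $1/T$ put $\psi(\sum_k a_kT^k)=\exp(2\pi i\operatorname{Tr}_{\F_{q^2}/\F_p}(a_{-1})/p)$. Define
\[
\gs(f,F)=\sum_{a\bmod F}\chi_F(a)\psi(af/F),\qquad \gamma(F)=\gs(1,F)/|F|.
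\]
If $(f,F)=1$, then $\gs(f,F)=\overline\chi_F(f)\gs(1,F)$. We have $\gamma(F)=0$ unless $F$ is squarefree. For squarefree $D$ and every $F$,
\begin{equation}\label{gauss}
\gamma(D)=1,\qquad \gamma(DF)=\gamma(F)\overline\chi_F(D).
\end{equation}

\subsection*{Functional equation \cite[Lemma 2.3, Corollary 2.4, proof of Lemma 4.2]{DFL}}
Write $\cL(v,\chi)=\sum_N\chi(N)v^{\deg N}$. If $G\in\cF$ has degree $m\ge1$, then $\cL(v,\chi_G)$ is a polynomial of degree $2m-1$, and
\[
\cL(v,\chi_G)=\gamma(G)(qv^2)^{m-1}\frac{1-v}{1-(qv)^{-1}}\,\cL\bigl((qv)^{-1},\overline\chi_G\bigr).
\]
We use the normalization
\begin{equation}\label{xi}
\xi(x,\chi)=(1-\sqrt q\,x)\sum_N\frac{\chi(N)}{|N|^{1/2}}x^{\deg N}.
\end{equation}
Then $\xi(x,\chi_G)$ is a polynomial of degree $2\deg G$, and taking $v=1/(\sqrt q\,x)$ gives
\begin{equation}\label{FE}
\gamma(G)\,\xi(x,\overline\chi_G)=x^{2\deg G}\xi(1/x,\chi_G)\qquad(G\in\cF).
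\end{equation}
This includes $G=1$, for which $\xi=1$.

\subsection*{The Lindel\"of bound \cite[Lemma 2.6]{DFL}}
If $\chi$ is a primitive cubic character of $\F_{q^2}[T]$ with conductor $f\ne1$, then its $L$-function $\sum_F\chi(F)y^{\deg F}$ is a polynomial in $y$, and is $O(|f|^\eps)$ for $|y|\le q^{-1}$.

\subsection*{The average of Gauss sums \cite[Proposition 3.1]{DFL}}
Put $Q=q^2$ and fix $2/3<\sigma<4/3$. Let $f=f_1f_2^2f_3^3\in\F_Q[T]$ be monic, with $f_1,f_2$ squarefree and coprime. Let $\nu\in\{0,1,2\}$ be congruent to $k+\deg f_1$ modulo $3$. Then
\begin{equation}\label{DFLavg}
\begin{split}
\sum_{\substack{\deg F=k\\(F,f)=1}}\gs(f,F)
={}&\one_{f_2=1}(1-Q^{-1})\,\rho_\nu\,Q^{4(k-\nu)/3}\,
\frac{\overline{\gs(1,f_1)}}{Q^{2\deg f_1/3}}\prod_{\pi\mid f}(1+Q^{-\deg\pi})^{-1}\\
&+O_\sigma\bigl(Q^{\sigma k+(3/4-\sigma/2+\eps)\deg f}\bigr),
\end{split}
\end{equation}
where $\rho_0=1$, $\rho_1=Q\,\gs(1,T)$ and $\rho_2=0$. This result rests on work of Hoffstein \cite{Hof} and Patterson \cite{Pat}. Its error term is the convexity bound, the same one that gave the exponent $7/8$ in \cite{DFL}.

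\section{Two series in one variable}

We restate the last two inputs as bounds for the coefficients of
\[
U_M(y)=(1-q^2y)\sum_{G\in\cF}\chi_G(M)y^{\deg G},\qquad
V_M(u)=(1-q^5u^3)\sum_F\gamma(F)\overline\chi_F(M)u^{\deg F}.
\]

\begin{lemma}\label{U}
We have $[y^k]U_M\ll q^{(1+\eps)k}|M|^\eps$. Moreover $U_M(q^{-2})=0$ unless $M$ is a cube, in which case
\[
U_M(q^{-2})=(1-q^{-2})\prod_P\beta_P(1+\one_{P\nmid M}\alpha_P).
\]
\end{lemma}

\begin{proof}
By reciprocity, $\sum_F\chi_F(M)y^{\deg F}$ is the $L$-function $L_M(y)$ of $\chi_M$ on $\F_{q^2}[T]$. Comparing Euler products gives
\[
U_M(y)=(1-q^2y)L_M(y)\prod_P\ell_P(y).
\]
Here $\ell_P=1-\chi_P(M)y^{\deg P}$ if $\deg P$ is odd. If $P=\pi\pi'$ splits, then $\ell_P=(1+a+b)(1-a)(1-b)$, with $a=\chi_\pi(M)y^{\deg P/2}$ and $b=\chi_{\pi'}(M)y^{\deg P/2}$. In both cases $\ell_P=1+O(|y|^{\deg P})$. So the product is holomorphic for $|y|<q^{-1}$, and is $O(1)$ for $|y|\le q^{-1-\eps}$.

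If $M$ is a cube, then $(1-q^2y)L_M(y)=\prod_{\pi\mid M}(1-y^{\deg\pi})$. Otherwise $L_M$ is a polynomial, equal to a primitive $L$-function with some Euler factors at $\pi\mid M$ removed. In both cases $(1-q^2y)L_M(y)\ll|M|^\eps$ for $|y|\le q^{-1}$, by the divisor bound and the Lindel\"of bound. Cauchy's inequality now bounds the coefficients.

If $M$ is not a cube, the factor $1-q^2y$ gives $U_M(q^{-2})=0$. If $M$ is a cube, then
\[
U_M(q^{-2})=\prod_P\Bigl((1+\one_{P\nmid M}\alpha_P)\prod_{\pi\mid P}(1-|\pi|^{-2})\Bigr).
\]
Finally, $\prod_{\pi\mid P}(1-|\pi|^{-2})=\beta_P\prod_{\pi\mid P}(1-|\pi|^{-4})$ and $\prod_\pi(1-|\pi|^{-4})=1-q^{-2}$.
\end{proof}

Let $r$ be the multiplicative function on $\F_q[T]$ given, for $a\ge1$, by
\[
r(P^a)=\beta_P,\quad \beta_P|P|^{-1/3},\quad 0\qquad\text{according as}\qquad a\equiv0,\ 1,\ 2\pmod3.
\]
Note that $0\le r\le1$.

\begin{lemma}\label{V}
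We have $[u^k]V_M\ll q^{(1/3+\eps)k}|M|^{5/6+\eps}$. If $\zeta^3=1$, then
\[
V_M(q^{-5/3}\zeta)=(1-q^{-2})(1+q^{1/3}\zeta)\,\zeta^{-\deg M}r(M).
\]
\end{lemma}

\begin{proof}
Take $f=M$ and $\sigma=2/3+\eps/2$ in \eqref{DFLavg}, and divide by $q^k$. By \eqref{gauss} we have $\gs(1,f_1)=|f_1|$ and $\gs(1,T)=q$. Hence
\[
\sum_{\deg F=k}\gamma(F)\overline\chi_F(M)
=(1-q^{-2})\,r(M)\,\kappa_{k+\deg M}\,q^{5k/3}+O\bigl(q^{(1/3+\eps)k}|M|^{5/6+\eps}\bigr),
\]
where $\kappa_\nu=1,\,q^{1/3},\,0$ for $\nu\equiv0,1,2\pmod3$. The main terms contribute to $V_M$ only the polynomial
\[
(1-q^{-2})\,r(M)\sum_{k=0}^2\kappa_{k+\deg M}(q^{5/3}u)^k.
\]
This gives the bound. The series of error terms converges for $|u|<q^{-1/3}$, so its product with $1-q^5u^3$ vanishes at $u=q^{-5/3}\zeta$. Evaluating the polynomial there gives the stated value.
\end{proof}

\section{The main estimate}

Define the formal power series
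\begin{align*}
W(u,x)&=(1-q^2ux^2)(1-q^5u^3)\sum_{F\in\cF}\gamma(F)\,\xi(x,\overline\chi_F)\,u^{\deg F},\\
W_D(u,x)&=(1-q^2ux^2)(1-q^5u^3)\sum_{F:\ D\mid F}\gamma(F)\,\xi(x,\overline\chi_F)\,u^{\deg F}
=\sum_{m,n\ge0}w_D(m,n)u^mx^n,
\end{align*}
where $D$ is squarefree. Since $\gamma$ is supported on squarefree polynomials, M\"obius inversion gives
\[
W=\sum_D\mu(D)W_D.
\]

\begin{proposition}\label{key}
We have $w_D(m,n)=0$ unless $n\le2m$ and $\deg D\le m$, and
\[
w_D(m,n)\ll q^{\eps m}\min\bigl(q^{2m-n/2}|D|^{-2},\ q^{m/3+4n/3}|D|^{1/2}\bigr).
\]
\end{proposition}

\begin{proof}
Write a squarefree $F$ as $EG$ with $G\in\cF$, so that $D\mid F$ if and only if $D\mid E$. On $\F_q[T]$, the character $\chi_F$ is $\chi_G$ restricted to polynomials coprime to $E$. Removing the Euler factors at $E$ gives
\begin{equation}\label{imprim}
\xi(x,\overline\chi_F)=\xi(x,\overline\chi_G)\sum_{B\mid E}\frac{\mu(B)\overline\chi_G(B)}{|B|^{1/2}}x^{\deg B}.
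\end{equation}
This is a polynomial of degree at most $2\deg F$, which proves the first assertion. In the range $n\le 2m$, all polynomials that occur below have degree $O(m+1)$. So their numbers of divisors, and the $\eps$th powers of their norms, can be absorbed into $q^{\eps m}$.

\smallskip
\emph{First bound.} By \eqref{gauss}, \eqref{FE} and \eqref{imprim}, and since $\overline\chi_G=\chi_G^2$,
\[
\gamma(F)\,\xi(x,\overline\chi_F)=x^{2\deg G}\xi(1/x,\chi_G)\sum_{B\mid E}\frac{\mu(B)\chi_G(E^2B^2)}{|B|^{1/2}}x^{\deg B}.
\]
The right side vanishes if $(E,G)\ne1$, so we may sum it over all $G\in\cF$. Expanding $\xi(1/x,\chi_G)$ by \eqref{xi}, we get
\begin{equation}\label{first}
W_D=(1-q^5u^3)\Bigl(1-\frac{\sqrt q}x\Bigr)
\sum_{\substack{E\text{ squarefree}\\D\mid E}}\ \sum_{B\mid E}\ \sum_N
\frac{\mu(B)\,u^{\deg E}x^{\deg B-\deg N}}{|BN|^{1/2}}\,U_{NE^2B^2}(ux^2).
\end{equation}
This is an identity of formal series, in which each monomial receives finitely many terms. The two factors in front shift $m$ and $n$ by bounded amounts, so it suffices to bound the coefficient of $u^mx^n$ in the triple sum.

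Fix $E$ and $B$, and put $k=m-\deg E$. Only the $k$th coefficient of $U_{NE^2B^2}$ contributes, and only those $N$ of degree $2k+\deg B-n$. The sum of $|BN|^{-1/2}$ over these $N$ is at most $q^{k-n/2}$. By Lemma~\ref{U}, the pair $(E,B)$ therefore contributes
\[
\ll q^{\eps m}q^{2k-n/2}=q^{\eps m}q^{2m-n/2}|E|^{-2}.
\]
Summing over $B\mid E$ and over the multiples $E$ of $D$ gives the first bound.

\smallskip
\emph{Second bound.} In the definition of $W_D$, write $F=DF'$ and use \eqref{gauss} and \eqref{xi}. This gives
\begin{equation}\label{second}
W_D=(1-q^2ux^2)(1-\sqrt q\,x)\sum_{(N,D)=1}\frac{u^{\deg D}x^{\deg N}}{|N|^{1/2}}\,V_{ND}(u).
\end{equation}
Again we may ignore the two factors in front. There are $q^n$ polynomials $N$ of degree $n$. By Lemma~\ref{V}, the coefficient of $u^mx^n$ in the sum is
\[
\ll q^{\eps m}\,q^{n/2}\,(q^m/|D|)^{1/3}(q^n|D|)^{5/6}=q^{\eps m}q^{m/3+4n/3}|D|^{1/2}.\qedhere
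\]
\end{proof}

Now use $\min(a,b)\le a^{8/11}b^{3/11}$. The powers of $q^n$ cancel, and we obtain
\[
w_D(m,n)\ll q^{(17/11+\eps)m}|D|^{-29/22}.
\]
Since $29/22>1$ and $n\le2m$, it follows that
\begin{equation}\label{total}
\sum_D\sum_n|w_D(m,n)|\ll q^{(17/11+\eps)m}.
\end{equation}
In particular, $W=\sum_{D,m,n}\mu(D)w_D(m,n)u^mx^n$ converges absolutely for $|u|<q^{-17/11}$ and $|x|\le1$.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $S_0=(1-\sqrt q)^{-1}$. By \eqref{FE} at $x=1$,
\[
\sum_{m\ge0}S_mu^m=\frac{W(u,1)}{(1-\sqrt q)(1-q^2u)(1-q^5u^3)}.
\]
The numerator is holomorphic for $|u|<q^{-17/11}$. As $17/11<5/3$, this disc contains the four zeros of the denominator, namely $q^{-2}$ and $u_j=q^{-5/3}\omega^j$. For small $\eps$, the residue theorem on the circle $|u|=q^{-17/11-\eps}$ gives
\begin{equation}\label{res}
S_m=\frac{W(q^{-2},1)}{(1-\sqrt q)(1-q^{-1})}\,q^{2m}
+\sum_{j=0}^2\frac{W(u_j,1)}{3(1-\sqrt q)(1-q^2u_j)}\,u_j^{-m}
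+O\bigl(q^{(17/11+\eps)m}\bigr).
\end{equation}
It remains to evaluate the coefficients.

\subsection*{The main term}
Applying \eqref{FE} in the definition of $W$ gives an identity of power series in $y$ and $t$:
\[
W(yt^2,1/t)=(1-q^5y^3t^6)(1-\sqrt q\,t)\sum_N\frac{t^{\deg N}}{|N|^{1/2}}\,U_N(y).
\]
Set $y=q^{-2}$ in the coefficient of each power of $t$. Both sides then converge absolutely at $t=1$: the left side by \eqref{total}, and the right side because $U_N(q^{-2})$ is bounded and supported on cubes. By Lemma~\ref{U}, the coefficient of $q^{2m}$ in \eqref{res} is therefore
\begin{equation}\label{mainconst}
\sum_N\frac{U_N(q^{-2})}{|N|^{1/2}}
=(1-q^{-2})\prod_P\beta_P\Bigl(1+\alpha_P+\sum_{a\ge1}|P|^{-3a/2}\Bigr)=C.
\end{equation}

\subsection*{The secondary term}
Let $\zeta=\omega^j$. Set $u=u_j$ in the coefficient of each power of $x$ in \eqref{second}, multiply by $\mu(D)$, and sum over $D$. By Lemma~\ref{V}, for $|x|<q^{-1/2}$,
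\[
W(u_j,x)=(1-q^2u_jx^2)(1-\sqrt q\,x)(1-q^{-2})(1+q^{1/3}\zeta)\,J(x/\zeta),
\]
where
\[
J(z)=\sum_{(N,D)=1}\frac{\mu(D)\,r(ND)}{|D|^{5/3}|N|^{1/2}}\,z^{\deg N}.
\]
All the sums converge absolutely, by \eqref{total} and because $0\le r\le1$.

The series $J$ is an Euler product. A prime $P$ divides neither $N$ nor $D$, or only $D$, or only $N$. Since $\beta_P^{-1}=1+\alpha_P+|P|^{-2}$, its factor is
\begin{equation}\label{local}
1-\frac{\beta_P}{|P|^2}+\beta_P\frac{z_P+|P|z_P^3}{1-|P|z_P^3}
=\beta_P\Bigl(\alpha_P+\frac{1+z_P}{1-|P|z_P^3}\Bigr).
\end{equation}
As $\prod_P(1-z_P)=1-q^{1/6}z$, we get $(1-q^{1/6}z)J(z)=\cK(z)$. Thus, for $|x|<q^{-1/2}$,
\[
(1-q^{1/6}x/\zeta)\,W(u_j,x)=(1-q^2u_jx^2)(1-\sqrt q\,x)(1-q^{-2})(1+q^{1/3}\zeta)\,\cK(x/\zeta).
\]
Both sides are power series in $x$ that converge absolutely for $|x|\le1$, so the identity holds at $x=1$. It then says that the coefficient of $u_j^{-m}=q^{5m/3}\omega^{-jm}$ in \eqref{res} is $c_j$.

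Finally, every factor of the absolutely convergent product $\cK(1)$ is positive, and $1-q^{1/6}<0$. Hence $c_0<0$. From $\cK(\overline z)=\overline{\cK(z)}$ we get $c_2=\overline{c_1}$. So $\sum_jc_j\omega^{-jm}$ is real, and its mean over $m$ modulo $3$ is $c_0\ne0$. This proves Theorem~\ref{main}.\qed

\section{Twists}\label{twists}

Let $h\in\F_q[T]$ be monic, and let $S_m(h)=\sum_\chi\chi(h)L(\frac12,\chi)$, summed over the same characters as $S_m$. Write $\langle a\rangle\in\{0,1,2\}$ for the residue of $a$ modulo $3$. Put $\eta_P=1+\alpha_P(1-|P|^{-3/2})$ and
\[
C(h)=C\prod_{P^a\|h}\frac{|P|^{-\langle-a\rangle/2}}{\eta_P},\qquad
c_j(h)=c_j\prod_{P^a\|h}\frac{|P|^{-\langle a\rangle/2}+\omega^{-j\deg P}|P|^{-1/3-\langle a+1\rangle/2}}{\eta_P+\omega^{-j\deg P}|P|^{-5/6}}.
\]

\begin{theorem}\label{twisted}
Fix $\lambda$ with $1/3<\lambda\le5/11$. Uniformly in $h$ and $m\ge1$,
\[
S_m(h)=C(h)q^{2m}+q^{5m/3}\sum_{j=0}^2c_j(h)\omega^{-jm}
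+O_{q,\lambda,\eps}\bigl(q^{(2-\lambda+\eps)m}|h|^{\lambda+\eps}\bigr).
\]
\end{theorem}

\begin{proof}
Insert the factor $\chi_F(h)=\overline\chi_F(h^2)$ in the definitions of $W$ and $W_D$. Then \eqref{first} holds with $U_{hNE^2B^2}$ in place of $U_{NE^2B^2}$ and the extra condition $(E,h)=1$. Likewise \eqref{second} holds with $V_{h^2ND}$ in place of $V_{ND}$ if $(D,h)=1$, and $W_D=0$ otherwise. So the two bounds of Proposition~\ref{key} are multiplied by $|h|^\eps$ and $|h|^{5/3+\eps}$ respectively.

Take their geometric mean with weight $3\lambda/5\le3/11$ on the second. The exponent of $q^n$ is at most $0$, and that of $|D|$ is at most $-29/22$. Hence \eqref{total} holds with right side $q^{(2-\lambda+\eps)m}|h|^{\lambda+\eps}$. Since $2-\lambda<5/3$, the argument of Section~\ref{proof} applies on the circle $|u|=q^{-2+\lambda-\eps}$ and gives the stated error.

In the constants, only the Euler factors at primes $P^a\|h$ change. In \eqref{mainconst}, $U_N$ becomes $U_{hN}$, so the factor $\beta_P\eta_P/(1-|P|^{-3/2})$ becomes $\beta_P|P|^{-\langle-a\rangle/2}/(1-|P|^{-3/2})$. This gives $C(h)$. The factor of $J(x/\zeta)$ at $P$ becomes
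\[
\sum_{b\ge0}r(P^{b+2a})\,\zeta^{-(b+2a)\deg P}\,|P|^{-b/2}x^{b\deg P}.
\]
This converges for $|x|<\sqrt q$, and at $x=1$ it equals
\[
\beta_P\,\frac{|P|^{-\langle a\rangle/2}+\zeta^{-\deg P}|P|^{-1/3-\langle a+1\rangle/2}}{1-|P|^{-3/2}}.
\]
Dividing by the value of \eqref{local} at $z=\zeta^{-1}$ gives the factor in $c_j(h)$.
\end{proof}

The case $\lambda=5/14$ is the formula of \cite[Theorem 1.2]{H}. The other assertions of that theorem can be read off from the product defining $c_j(h)$. The numbers $\eta_P+\omega^{-j\deg P}|P|^{-5/6}$ have positive real part, and the Euler factors of $\cK(\omega^{-j})$ are nonzero multiples of them. Each numerator is a sum of two terms of different absolute values. Hence $c_j(h)\ne0$ for all $j$. Also $c_0(h)<0$ and $c_2(h)=\overline{c_1(h)}$. Finally, the factor at $P^a\|h$ is $O(1)$, $O(|P|^{-1/2})$ or $O(|P|^{-1/3})$ according as $a\equiv0,1,2\pmod3$. So if $h=h_1h_2^2h_3^3$ with $h_1,h_2$ squarefree and coprime, then $c_j(h)\ll|h_1|^{-1/2}|h_2|^{-1/3}|h|^\eps$.

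\end{document}
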